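\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title{The Survival of Herds in Noisy Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sequential learning model of Smith and S{\o}rensen, a herd always
forms if agents have the same preferences and there is no noise. We
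determine when herds form in their general model, with noise agents and
private preference types. Under mild regularity conditions, the answer
is an integral test on the tail of the signal distribution. With
Gaussian signals and two actions, any amount of noise rules out a herd.
Beliefs converge to the truth, but $N^{1/2+o(1)}$ of the first $N$
rational agents dissent, and no choice of decision rules makes the
number of mistakes almost surely finite.
\end{abstract}

\section{Introduction}

People who learn from one another's choices tend to end up making the
same choice. This is the best known prediction of the theory of social
learning. It is usually derived in a world where dissent is easy to
interpret: someone who goes against the crowd must know something. In
most applications she may just as well have made an error, or have
unusual tastes.

We ask whether herds still form when observers cannot tell these
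explanations apart. We find that this depends on how often very
informative signals occur, and that for the most commonly used signals
the answer is negative, however small the noise.

Our setting is that of \citet{SS00}, who add general signals, noise
agents and private preference types to the model of \citet{Ban92} and
\citet{BHW92}. They show that the public belief always converges. With a
single rational type and no noise, they also show that a herd forms
almost surely. The second result comes from the overturning principle:
each dissenter moves the public belief by a large amount, so convergent
beliefs leave room for only finitely many dissenters. The principle fails
with noise or with several types. This leaves the question of when
convergence of beliefs implies a herd in their general model. To our
knowledge no characterization has been available. We provide one.

With two actions, unbounded signals and noise, rational agents herd if
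and only if $\int_0\mathrm{d}q/F(q)$ converges, where $F$ is the
distribution of private posteriors. The test does not involve the amount
of noise. It fails for Gaussian signals and for uniformly distributed
posteriors. Noise slows the public belief, which then stays moderate for
long enough that infinitely many agents receive a signal that outweighs
it.

In the general model, what matters is whether dissent is \emph{visible},
meaning that it involves an action that is otherwise not in use, or
\emph{masked}. We give a test for each way in which beliefs can converge.
It shows that herds can fail with bounded signals too, and that they can
fail without noise if tastes differ. Finally, we characterize the signals
for which \emph{some} decision rules, rational or not, achieve a correct
herd under noise. Gaussian signals are not among them.

Without noise, the public belief is deterministic along a herd, and one
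can study a single recursion. With noise it keeps moving in both
directions. We therefore measure time by the amount of information that
actions reveal. On this clock, each halving of the public odds takes a
time of order one, whatever the signals. Counting dissenters then reduces
to counting them per unit of information.

\paragraph{Related Literature.}
The closest work is \citet{SS00}. Its working paper version \citep{SS96}
studies herding with noise through the local stability of the belief
dynamics, which is suited to beliefs that converge exponentially fast.
This happens for bounded signals whose density is positive at the edge of
the support, and we claim no novelty for that case.

The integral in our first theorem is that of \citet{RV19}, who show that
in the noiseless model it decides whether the \emph{expected} number of
mistakes is finite; see also \citet{HMT18}. Under noise it decides whether
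the number itself is finite. \citet{BHJ26} ask whether disclosure policies
and transfers can make the expectation finite in the noiseless model.

Herds are known to fail when agents see only their immediate predecessor
\citep{CK04}, and when they greatly underestimate the quality of others'
signals \citep{Chen19,ABMPT25}. \citet{ABMPT25} decide whether a correct
herd survives by summing the probabilities of dissent along the path of
the public belief. We use this criterion along a random path, together
with their comparison of the two conditional tails
(Lemma~\ref{lem:tail}). Our agents see the whole history and are
correctly specified.

Other papers on noisy observation focus on beliefs, or on convergence in
probability. \citet{Viv93} shows that noise slows learning from continuous
actions. \citet{ZCPM13} show that the probability of a mistake vanishes
when binary actions are randomly flipped, and bound its rate of decay.
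\citet{LSB17} study flips with binary signals, and \citet{Zhao26} asks
which garblings of the record preserve learning. \citet{LR25} note that
under random flips the \emph{reports} are wrong infinitely often. Our
question is about the underlying rational choices.

\section{Model}

\subsection{Social Learning with Noise and Private Types}

The state is $\theta\in\{\ell,h\}$, and $h$ has prior probability
$\pi\in(0,1)$. We write $\P_\theta$ and $\E_\theta$ for probability and
expectation given the state. Agents $n=1,2,\dots$ choose in turn from a
finite set $A$. Agent $n$ sees the earlier actions $a_1,\dots,a_{n-1}$,
her own type, and a private signal $s_n$.

Types are i.i.d.\ and independent of the state and the signals. With
probability $\kappa_a\ge0$ an agent is a \emph{noise agent} who takes
action $a$. With probability $\lambda_i>0$ she is \emph{rational} of type
$i$, and maximizes the expectation of a payoff $u_i(a,\theta)$. There are
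finitely many rational types, and
$\sum_a\kappa_a+\sum_i\lambda_i=1$.

Signals are i.i.d.\ given the state. Let $Z_n$ be the log-likelihood ratio
of $s_n$ in favor of $h$. We assume that it is finite, and that its
conditional distribution functions $G_\ell,G_h$ are continuous. They
satisfy $\mathrm{d}G_h(z)=e^z\,\mathrm{d}G_\ell(z)$. Let $z_-<0<z_+$ be the
endpoints of their common support. Signals are \emph{unbounded} if
$z_-=-\infty$ and $z_+=\infty$. We denote by $F_\theta$ the conditional
distribution function of the private posterior $e^Z/(1+e^Z)$, and let
$F=(F_\ell+F_h)/2$. Signals are \emph{Gaussian} if $Z$ is normal with
variance $\sigma^2$ and mean $\sigma^2/2$ or $-\sigma^2/2$, according to
the state.

No rational type is indifferent between two actions in both states, and
none has a dominant action. The optimal action $a_i(y)$ of type $i$ at
posterior log-odds $y$ is then a non-constant step function. We call its
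finitely many jump points \emph{cutoffs}. The \emph{public belief},
measured in log-odds, is
\[
x_n=\log\frac{\P(\theta=h\mid a_1,\dots,a_{n-1})}
{\P(\theta=\ell\mid a_1,\dots,a_{n-1})}.
\]
If agent $n$ is of type $i$ she takes $a_i(x_n+Z_n)$. Ties have probability
zero.

In the \emph{binary model}, $A=\{\ell,h\}$ and $\kappa_\ell,\kappa_h>0$.
There is one rational type, of probability $\lambda$, who gets $1$ for
matching the state and $0$ otherwise. Her cutoff is $0$. When
$\kappa_\ell=\kappa_h=\ve$, the public history has the same law as when all
agents are rational and each action is misreported with probability $\ve$.

\subsection{Herds}

\begin{definition}
A \emph{herd} forms if there are actions $(b_i)$ such that, for every $i$,
all but finitely many rational agents of type $i$ take $b_i$.
\end{definition}

Thus noise agents are ignored, and different types may herd on different
actions. In the binary model, let $W_N$ be the number of rational agents
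$n\le N$ with $a_n\neq\theta$, and let $W=\lim_NW_N$. Following
\citet{RV19}, learning is \emph{efficient} if $\E[W]<\infty$.

\subsection{The Noiseless Case}

With one rational type and no noise, a herd forms almost surely, and it is
correct if signals are unbounded \citep{SS00}. With two actions and
symmetric signals, \citet{RV19} show that learning is efficient exactly
when
\begin{equation}\label{eq:RV}
\int_0^{1/2}\frac{\mathrm{d}q}{F(q)}<\infty .
\end{equation}
If $F(q)=\Theta(q^\alpha)$ as $q\to0$, this says that $\alpha<1$. It fails
for Gaussian signals. We do not assume symmetry. We state results on herds
conditionally on $\theta=h$; those for $\theta=\ell$ follow by exchanging
the states.

\subsection{Tails}

Let $T(y)=G_\ell(-y)$. In the binary model we need only a weak condition,
and only in one direction.

\begin{assumption}[Decay]\label{as:decay}
For some $s>0$, $\limsup_{y\to\infty}T(y+s)/T(y)<1$.
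\end{assumption}

This holds for Gaussian signals, and whenever $F(q)=\Theta(q^\alpha)$ with
$\alpha>0$. In the general model we compare the tail at different cutoffs,
and use a stronger condition.

\begin{assumption}[Regularity]\label{as:reg}
If $z_-=-\infty$, there is an $\alpha\in(0,\infty]$ such that
$T(y+s)/T(y)\to e^{-\alpha s}$ as $y\to\infty$, for every $s>0$. When
$\alpha=\infty$, we also require $\log T$ to be concave for large $y$. If
$z_*\in\{z_-,z_+\}$ is finite, then $\P_\ell(|Z-z_*|\le y)/y$ has a limit
in $[0,\infty]$ as $y\downarrow0$.
\end{assumption}

This holds if $Z$ has a log-concave density, and if private posteriors
have beta distributions.

Suppose that type $i$ has a cutoff $c$, and takes action $c^-$ just below it
and $c^+$ just above it. Let
$v_c=\lambda_i(e_{c^-}-e_{c^+})\in\mathbb{R}^A$, where $e_a$ is the unit
vector of action $a$. The last assumption excludes knife-edge payoffs.

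\begin{assumption}[Genericity]\label{as:gen}
No two types share a cutoff, and no two cutoffs differ by exactly
$z_+-z_-$. If $z_-=-\infty$ and $\alpha<\infty$, then
$\sum_ce^{\alpha c}v_c\ne0$.
\end{assumption}

\section{Results}

We begin with the binary model. Section~\ref{sec:dyn} explains the results
informally, and the appendix contains the proofs.

\begin{theorem}\label{thm:binary}
Consider the binary model with unbounded signals, and condition on
$\theta=h$.
\begin{enumerate}
\item If \eqref{eq:RV} holds, then almost surely a herd forms on $h$.
\item If \eqref{eq:RV} fails and Assumption~\ref{as:decay} holds, then
almost surely each action is taken by infinitely many rational agents.
\end{enumerate}
\end{theorem}

In both cases the public belief converges to the truth. The criterion does
not depend on $\kappa_\ell$ and $\kappa_h$. So when part (ii) applies, the
probability of a herd falls from one to zero as soon as there is noise.
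The next two propositions count the mistakes.

\begin{proposition}\label{prop:count}
In the binary model, $\P_h$-almost surely, $W_N=N^{1/2+o(1)}$ if signals
are Gaussian, and $W_N=N^{(\alpha-1)/(2\alpha)+o(1)}$ if they are unbounded
and $F(q)=\Theta(q^\alpha)$ with $\alpha\ge1$.
\end{proposition}

\begin{proposition}\label{prop:eff}
In the binary model with unbounded signals, learning is efficient if and
only if
\[
\int_0^{1/2}\frac{\mathrm{d}q}{F(q)^2}
+\int_{1/2}^1\frac{\mathrm{d}q}{(1-F(q))^2}<\infty .
\]
\end{proposition}

For symmetric signals with $F(q)=\Theta(q^\alpha)$ there are thus three
regimes. Learning is efficient for $\alpha<1/2$. For $1/2\le\alpha<1$ a
correct herd forms, but the expected number of mistakes is infinite. For
$\alpha\ge1$ there is no herd.

\medskip

We turn to the general model. The \emph{cascade set} $K$ consists of the
$x\in\mathbb{R}$ for which no cutoff lies in $(x+z_-,x+z_+)$. At these
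beliefs every type ignores her signal. An action is \emph{in use} at
$x\in K$ if it is taken with positive probability when the public belief
is $x$. It is \emph{in use at infinity} if $\kappa_a>0$ or
$a=a_i(+\infty)$ for some $i$.

Under Assumption~\ref{as:gen}, each boundary point $\bar x$ of $K$ equals
$c-z_*$ for a unique cutoff $c$ and a unique finite $z_*\in\{z_-,z_+\}$.
Just outside $K$, the agents who depart from their behavior at $\bar x$ are
those of the type who has cutoff $c$ and whose signal is near $z_*$. They
take $c^-$ if $z_*=z_-$, and $c^+$ if $z_*=z_+$. We call $\bar x$
\emph{masked} if this action is in use at $\bar x$, and \emph{visible}
otherwise.

Let $c_1$ be the largest cutoff. Let $c_*$ be the largest cutoff $c$ such
that $c^-$ is not in use at infinity, with $c_*=-\infty$ if there is none.
The \emph{masking depth} is $\Delta=c_1-c_*\in[0,\infty]$. It is the
additional evidence that a dissenter needs before she takes a visible
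action. We set $T(\infty)=0$.

\begin{theorem}\label{thm:general}
Suppose that Assumptions~\ref{as:reg} and~\ref{as:gen} hold, and condition
on $\theta=h$. Almost surely, exactly one of the following four cases
occurs, with the stated outcome.
\begin{enumerate}
\item The public belief enters $K$ in finite time. Then a herd forms.
\item It converges to a finite point outside $K$. Then no herd forms.
\item It converges to a boundary point $\bar x=c-z_*$ of $K$ without
entering $K$. Then a herd forms if and only if $\bar x$ is visible or
\begin{equation}\label{eq:edge}
\int_0^1\frac{y}{\P_\ell(|Z-z_*|\le y)}\dd y<\infty .
\end{equation}
\item It tends to $+\infty$, which requires $z_-=-\infty$. Then a herd
forms if and only if
\begin{equation}\label{eq:infty}
\int_0^\infty\frac{e^{-y}\,T(y)}{T(y)^2+T(y+\Delta)}\dd y<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Case (ii) is the confounded learning of \citet{SS00}. The content of the
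theorem lies in (iii) and (iv). With one type and no noise, every boundary
point is visible and $\Delta=0$, so both tests give a herd. When
$\Delta=\infty$, condition \eqref{eq:infty} is equivalent to \eqref{eq:RV}.

Noise agents are not needed for herds to fail. Suppose that there are two
actions, and two rational types who rank them in opposite ways in each
state. Then both actions are in use at infinity, and $\Delta=\infty$. With
Gaussian signals, almost surely no herd forms.

For $0<\Delta<\infty$ the answer can depend on the payoffs. If
$\alpha<\infty$, then \eqref{eq:infty} holds. For Gaussian signals,
$T(y+\Delta)/T(y)=\Theta(e^{-\Delta y/\sigma^2})$, and so
\[
\text{\eqref{eq:infty} holds if and only if }\Delta<\sigma^2 .
\]
For example, let a single rational type choose among a low, a safe and a
high action, each optimal on an interval of beliefs. Let all noise agents
take the safe action. Then $\Delta$ is the length, in log-odds, of the
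interval on which the safe action is optimal.

The next proposition shows that case (iii) can have probability one.

\begin{proposition}\label{prop:bounded}
In the binary model, suppose that $Z$ has a log-concave density under
$\P_\ell$ with bounded support, and that $x_1\notin K$. Then case (iii)
occurs almost surely, and both boundary points are masked.
\end{proposition}

For instance, let the density be proportional to
$e^{-z/2}(1-z^2)^{\beta-1}$ on $(-1,1)$, with $\beta\ge1$. A herd forms
almost surely if $\beta<2$, and almost surely does not form if $\beta\ge2$.

\medskip

Our last result asks whether different behavior would help. A \emph{rule}
for agent $n$ is a measurable function of $(\xi,a_1,\dots,a_{n-1},s_n)$
with values in $\{\ell,h\}$. Here $\xi$ is a random element independent of
the state, the types and the signals. Rules cover random observation
networks, disclosure policies, and behavior driven by misspecified beliefs.
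The noise agents are unchanged, and the others follow the rules.

\begin{theorem}\label{thm:rules}
In the binary model, there are rules under which $W<\infty$ almost surely
if and only if
\begin{equation}\label{eq:rules}
\limsup_{q\to0}\frac{F(q)}q=\infty
\quad\text{and}\quad
\limsup_{q\to0}\frac{1-F(1-q)}q=\infty .
\end{equation}
Moreover, suppose that $F(q)=O(q)$ and that some rules give
$\P_h(W<\infty)>0$. Then, with positive probability in state $\ell$, the
fraction of rule followers who choose $h$ tends to one.
\end{theorem}

None of Assumptions~\ref{as:decay}--\ref{as:gen} is used here. For
Gaussian signals, and for power tails with $\alpha\ge1$, the theorem says
that a society which ever settles on the correct action must risk adopting
the wrong one. For symmetric signals with $F(q)=\Theta(q\log(1/q))$,
suitable rules produce a correct herd although equilibrium does not.

\section{Dynamics}\label{sec:dyn}

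This section sets up the evolution of the public belief and gives the
intuition for the results.

\subsection{Belief Updating}

At public belief $x$, action $a$ is taken in state $\theta$ with
probability
\[
\psi_\theta(a\mid x)=\kappa_a+\sum_i\lambda_i\,\P_\theta\big(a_i(x+Z)=a\big).
\]
These functions are continuous in $x$, and $\psi_h$ and $\psi_\ell$ vanish
together. By Bayes' rule,
\[
x_{n+1}=x_n+\log\frac{\psi_h(a_n\mid x_n)}{\psi_\ell(a_n\mid x_n)} .
\]
Let $\F_n$ be generated by the types and signals of agents
$1,\dots,n-1$. Then $e^{-x_n}$ is an $(\F_n)$-martingale under $\P_h$. We
measure the information in an action by the squared Hellinger distance
\[
H(x)=\sum_a\Big(\sqrt{\psi_h(a\mid x)}-\sqrt{\psi_\ell(a\mid x)}\Big)^2 .
\]
The probability of dissent from a profile $b=(b_i)$ in state $h$ is
\[
D^b(x)=\sum_i\lambda_i\,\P_h\big(a_i(x+Z)\ne b_i\big).
\]
A herd forms on $b$ exactly when $\sum_nD^b(x_n)<\infty$
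(Lemma~\ref{lem:bc}). We drop the superscript when only one profile is in
question.

\subsection{Visible and Masked Dissent}

Consider two actions and a large public belief $x$. A rational agent
chooses $\ell$ with probability $T(x)$ in state $\ell$, and with probability
of order $e^{-x}T(x)$ in state $h$. Without noise, her action distinguishes
a small probability from a much smaller one, and $H(x)$ has order $T(x)$.
With noise, it distinguishes two probabilities close to $\kappa_\ell$, and
$H(x)$ has order $T(x)^2$.

The public belief needs about $1/H(x)$ periods to advance by one unit.
During that time there are about $D(x)/H(x)$ dissenters. This ratio has
order $e^{-x}$ without noise, and $e^{-x}/T(x)$ with noise. The former is
always integrable, and the latter is integrable exactly when \eqref{eq:RV}
holds. In the general model both kinds of dissent contribute to $H$, which
explains the two terms in the denominator of \eqref{eq:infty}.

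For power tails, noise makes the public belief advance as it would if the
exponent were perceived to be $2\alpha$. \citet{ABMPT25} show that
misspecified agents never herd if the perceived exponent is at least
$\alpha+1$. The two results agree, since $2\alpha\ge\alpha+1$ means
$\alpha\ge1$.

\subsection{Bounded Signals}

At distance $y$ from a masked boundary point, dissent has probability of
order $g(y)=\P_\ell(|Z-z_*|\le y)$. The belief moves in steps of the same
order, so halving the distance takes about $y^2/g(y)^2$ periods and
produces about $y^2/g(y)$ dissenters. Summing over the successive halvings
gives \eqref{eq:edge}.

In both calculations the time spent at each scale is random.
Appendix~\ref{app:clock} shows that this randomness does not affect whether
the sum converges.

\section{Conclusion}

Convergence of beliefs is a robust property of sequential social learning,
but herding is not. When dissent can be mistaken for noise or for a
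difference in tastes, rational agents stop dissenting only if extreme
signals are frequent enough.

Some cases remain open. Our necessary conditions for equilibrium herds use
regularity of the tails. Without it, Theorems~\ref{thm:binary}(i)
and~\ref{thm:rules} still apply, but they leave a gap. We have also
excluded payoffs for which the dissent of one type exactly offsets that of
another. Finally, we have considered two states. With more states the
public belief is multidimensional, and we do not have an exact test.

\appendix

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on
the primitives, and $f\asymp g$ if also $g\lesssim f$.

We use L\'evy's extension of the Borel--Cantelli lemmas
\citep[Theorem 12.15]{Wil91}. Let $E_n\in\F_{n+1}$ and
$p_n=\P(E_n\mid\F_n)$. Almost surely, if $\sum_np_n<\infty$ then only
finitely many $E_n$ occur, and if $\sum_np_n=\infty$ then
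$\sum_{n\le N}\one_{E_n}/\sum_{n\le N}p_n\to1$.

\begin{lemma}\label{lem:bc}
For each profile $b$, $\P_h$-almost surely, a herd forms on $b$ if and only
if $\sum_nD^b(x_n)<\infty$.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that agent $n$ is rational and does not take the
action that $b$ assigns to her type. Then
$\P_h(E_n\mid\F_n)=D^b(x_n)$, and L\'evy's theorem applies.
\end{proof}

The next lemma is due to \citet{SS00}.

\begin{lemma}\label{lem:limit}
$\P_h$-almost surely, $x_n$ converges to some
$x_\infty\in(-\infty,\infty]$, and $H(x_\infty)=0$ if $x_\infty$ is finite.
\end{lemma}

\begin{proof}
The positive martingale $e^{-x_n}$ has a finite limit. Also,
$\E_h[e^{-x_{n+1}/2}\mid\F_n]=e^{-x_n/2}(1-H(x_n)/2)$. Summing shows that
$\sum_ne^{-x_n/2}H(x_n)$ has finite expectation. Hence $H(x_n)\to0$ when
$x_\infty$ is finite, and $H$ is continuous.
\end{proof}

For power tails, the following comparison is proved in essentially the same
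way in Appendix~A of \citet{ABMPT25}.

\begin{lemma}\label{lem:tail}
For every $y$, $G_h(-y)\le e^{-y}T(y)$. If $z_-=-\infty$ and
Assumption~\ref{as:decay} holds, then $G_h(-y)\asymp e^{-y}T(y)$ for large
$y$.
\end{lemma}

\begin{proof}
Since $G_h(-y)=\E_\ell[e^Z;Z\le-y]$, we have
\[
e^{-y-s}\big(T(y)-T(y+s)\big)\le G_h(-y)\le e^{-y}T(y).\qedhere
\]
\end{proof}

Similarly, for $z\in(z_-,z_+)$,
\begin{equation}\label{eq:fosd}
G_\ell(z)-G_h(z)=\E_\ell[1-e^Z;Z\le z]=\E_\ell[e^Z-1;Z>z]>0 .
\end{equation}
In particular $F_\ell/2\le F\le F_\ell$. Since $T(y)=F_\ell(q)$ for
$q=1/(1+e^y)$, it follows that for $k=1,2$,
\begin{equation}\label{eq:change}
\int_0^{1/2}\frac{\mathrm{d}q}{F(q)^k}<\infty
\quad\Longleftrightarrow\quad
\int_0^\infty\frac{e^{-y}}{T(y)^k}\dd y<\infty .
\end{equation}

\section{The Information Clock}\label{app:clock}

In this section $(M_n)$ is any strictly positive martingale. Define
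\[
\eta_n=\E\Big[\big(\sqrt{M_{n+1}/M_n}-1\big)^2\,\Big|\,\F_n\Big]
=2-2\,\E\Big[\sqrt{M_{n+1}/M_n}\,\Big|\,\F_n\Big].
\]
For $M_n=e^{-x_n}$ under $\P_h$, this is $H(x_n)$.

For an integer $j$, let $B_j=(2^{-j-1},2^{-j}]$. Let $\tau_j^-$ be the first
time at which $2^jM_n\in[0.6,0.8]$, and let $\tau_j^+$ be the first later
time at which $M_n\notin B_j$. Either may be infinite. Set
\[
U_j=\sum_n\eta_n\one_{\{M_n\in B_j\}},\qquad
V_j=\sum_{\tau_j^-\le n<\tau_j^+}\eta_n\le U_j .
\]

\begin{lemma}\label{lem:clock}
For every $j$ and every $\delta>0$:
\begin{enumerate}
\item $\E[U_j]\le9/2$;
\item $\P(\tau_j^+<\infty,\ V_j\le\delta)\le250\,\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=2^{-j-1}$ and $\phi(m)=m/(m+r)$. For $m,m'>0$,
\[
\phi(m)+\phi'(m)(m'-m)-\phi(m')=\frac{r(m'-m)^2}{(m+r)^2(m'+r)}\ge0 .
\]
If $m\in(r,2r]$, then $m'+r\le(\sqrt{m'}+\sqrt m)^2$ and
$rm/(m+r)^2\ge2/9$. The right side is then at least
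$\frac29(\sqrt{m'/m}-1)^2$. Taking conditional expectations gives
\[
\phi(M_n)-\E[\phi(M_{n+1})\mid\F_n]\ge\tfrac29\,\eta_n\one_{\{M_n\in B_j\}} .
\]
Take expectations, sum over $n$, and use $0\le\phi\le1$.

(ii) Write $\tau^\pm$ for $\tau_j^\pm$. For $n\ge\tau^-$ let
$Y_n=(\sqrt{M_n}-\sqrt{M_{\tau^-}})^2$. Since $M$ is a martingale, on the
event $\{\tau^-\le n<\tau^+\}$ we have
\[
\E[Y_{n+1}-Y_n\mid\F_n]=\sqrt{M_{\tau^-}M_n}\;\eta_n\le2^{-j}\eta_n .
\]
Let $\rho$ be the first $n\ge\tau^-$ with
$\eta_{\tau^-}+\dots+\eta_n>\delta$. It is a stopping time, because
$\eta_n$ is $\F_n$-measurable. Summing the last display over
$\tau^-\le n<\tau^+\wedge\rho\wedge N$ yields
\[
\E\big[Y_{\tau^+\wedge\rho\wedge N};\ \tau^-\le N\big]\le2^{-j}\delta .
\]
On $\{\tau^+\le N,\ V_j\le\delta\}$ we have $\rho\ge\tau^+$ and
\[
Y_{\tau^+}\ge2^{-j}\min\big\{(\sqrt{0.6}-\sqrt{0.5})^2,\,(1-\sqrt{0.8})^2\big\}
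\ge2^{-j}/250 .
\]
This event therefore has probability at most $250\,\delta$. Let
$N\to\infty$.
\end{proof}

Define the event
\[
\mathcal E=\{M_n\to0\ \text{and}\ M_{n+1}/M_n\to1\}.
\]
On $\mathcal E$, the ratios eventually exceed $3/4$, so the process cannot
jump over $[0.6\cdot2^{-j},0.8\cdot2^{-j}]$ once $j$ is large. Hence on
$\mathcal E$ we have $\tau_j^+<\infty$ for all large $j$. The divergence
half of the next lemma uses the argument of \citet{Jeu82}, which needs no
independence between scales.

\begin{lemma}[Integral test]\label{lem:test}
Let $k,\ve>0$, let $\gamma\colon(0,\ve]\to(0,\infty)$ be non-increasing,
and let
\[
S=\sum_n\eta_n\,M_n^k\,\gamma(M_n)\one_{\{M_n\le\ve\}} .
\]
If $\int_0^\ve m^{k-1}\gamma(m)\dd m$ is finite, then $S<\infty$ almost
surely. If it is infinite, then $S=\infty$ almost surely on $\mathcal E$.
\end{lemma}

\begin{proof}
Extend $\gamma$ by the constant $\gamma(\ve)$ to the right of $\ve$. Let
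$\ve\in B_{j_0}$ and $w_j=2^{-kj}\gamma(2^{-j})$. For $m\in B_j$ we have
$2^{-k}w_j\le m^k\gamma(m)\le2^kw_{j+1}$. So the integral is finite if and
only if $\sum_{j>j_0}w_j<\infty$, and
\[
2^{-k}\sum_{j>j_0}w_jU_j\le S\le2^k\sum_{j\ge j_0}w_{j+1}U_j .
\]
The first claim now follows from Lemma~\ref{lem:clock}(i).

Suppose that $\sum_{j>j_0}w_j=\infty$, and that the second claim is false.
Then $S$ is bounded on some event $\Gamma\subseteq\mathcal E$ of
probability $p>0$. For all large $j$,
$\P(\Gamma\cap\{\tau_j^+<\infty\})\ge p/2$. By Lemma~\ref{lem:clock}(ii)
with $\delta=p/1000$, we get $\P(\Gamma\cap\{U_j>\delta\})\ge p/4$. Thus
$\E[U_j;\Gamma]\ge\delta p/4$ for all large $j$, and $\E[S;\Gamma]=\infty$.
This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:binary}}\label{app:binary}

In the binary model,
$\psi_\theta(\ell\mid x)=\kappa_\ell+\lambda G_\theta(-x)$. Each action has
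probability at least $\min\{\kappa_\ell,\kappa_h\}$ in each state. Hence
\[
H(x)\asymp\big(G_\ell(-x)-G_h(-x)\big)^2 .
\]
With unbounded signals this is positive for every $x$, by \eqref{eq:fosd}.
Lemma~\ref{lem:limit} then gives $x_n\to\infty$ almost surely under
$\P_h$. So infinitely many rational agents choose $h$, and a herd can only
form on $h$. Moreover,
\begin{equation}\label{eq:Hbin}
H(x)\asymp T(x)^2\qquad(x\ge0).
\end{equation}
This follows from Lemma~\ref{lem:tail} for $x\ge1$, and from continuity and
positivity on $[0,1]$.

Let $M_n=e^{-x_n}$. As $x\to\infty$, the ratio
$\psi_h(a\mid x)/\psi_\ell(a\mid x)$ tends to $1$ for both actions, so
$\P_h(\mathcal E)=1$. The probability of dissent is
$D(x)=\lambda G_h(-x)$. By Lemma~\ref{lem:tail} and \eqref{eq:Hbin}, for
large $x$,
\begin{equation}\label{eq:Dbin}
D(x)\lesssim H(x)\frac{e^{-x}}{T(x)},\qquad\text{and}\qquad
D(x)\asymp H(x)\frac{e^{-x}}{T(x)}\ \text{ under Assumption~\ref{as:decay}.}
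\end{equation}
Apply Lemma~\ref{lem:test} with $k=1$, $\ve=1$ and
$\gamma(m)=1/T(-\log m)$. Its integral is
$\int_0^\infty e^{-y}/T(y)\dd y$, which by \eqref{eq:change} is finite
exactly when \eqref{eq:RV} holds. Therefore $\sum_nD(x_n)$ is almost surely
finite in case (i), and almost surely infinite in case (ii).
Lemma~\ref{lem:bc} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:general}}

The complement of $K$ is the union of the open intervals $(c-z_+,c-z_-)$
over the cutoffs $c$. Once the belief is in $K$ it stays constant, and each
type takes a single action. This proves (i).

If the belief never enters $K$, then by Lemma~\ref{lem:limit} it converges
to a finite point outside $K$, to a boundary point of $K$, or to $+\infty$.
If $z_-$ is finite, then all large $x$ lie in $K$, and the last possibility
is excluded. So exactly one of the four cases occurs.

At a point $x\notin K$, some type has a cutoff in $(x+z_-,x+z_+)$, and
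takes two different actions with positive probability. Hence $D^b(x)>0$
for every $b$. By continuity and Lemma~\ref{lem:bc}, no herd forms if
$x_n\to x$. This proves (ii).

In cases (iii) and (iv), there is a single profile $b$ with
$D^b(x_n)\to0$. It is the only profile on which a herd can form, and we
write $D$ for $D^b$.

\subsection{Convergence to the Boundary of the Cascade Set}

Suppose that $\bar x=c-z_-$, and let $i$ be the type who has cutoff $c$.
Write $y=\bar x-x$ and
\[
g(y)=G_\ell(z_-+y)=\P_\ell(|Z-z_-|\le y).
\]
By Assumption~\ref{as:gen}, $\bar x$ is at a positive distance from the
intervals associated with the other cutoffs. So $K$ contains an interval
$[\bar x,\bar x+\ve']$ with $\ve'>0$, and for $0<y<\ve$, with $\ve$ small,
\begin{equation}\label{eq:local}
\psi_\theta(\cdot\mid x)=\psi_\theta(\cdot\mid\bar x)+v_c\,G_\theta(z_-+y).
\end{equation}
The first term on the right does not depend on $\theta$. As $y\downarrow0$,
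the ratio $G_h(z_-+y)/g(y)$ tends to $e^{z_-}\in(0,1)$. Hence, for small
$\ve$,
\begin{equation}\label{eq:localD}
G_\ell(z_-+y)-G_h(z_-+y)\asymp g(y),\qquad
D(x)=\lambda_iG_h(z_-+y)\asymp g(y).
\end{equation}
Let $\Omega$ be the event that $x_n\to\bar x$ and $x_n\notin K$ for all
$n$. On $\Omega$, we have $x_n\in(\bar x-\ve,\bar x)$ for all large $n$.

\emph{Visible boundary.} Here $\psi_\theta(c^-\mid\bar x)=0$. By
\eqref{eq:local}, action $c^-$ changes the public belief by
$\log(G_h(z_-+y)/g(y))$, which tends to $z_-<0$ as $y\downarrow0$. On
$\Omega$ this can happen only finitely often. Near $\bar x$ all dissenters
take $c^-$, so a herd forms.

\emph{Masked boundary.} Here both $c^-$ and $c^+$ are in use at $\bar x$.
Shrink $\ve$ so that, on $(\bar x-\ve,\bar x)$, both have probabilities
bounded away from zero in each state, and every step of the belief is
smaller than $\ve'$. Let
\[
m(x)=e^{-x}-e^{-\bar x}\asymp y .
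\]
Action $a$ changes $m$ by
$e^{-x}(\psi_\ell(a\mid x)/\psi_h(a\mid x)-1)$. By \eqref{eq:local} and
\eqref{eq:localD}, action $c^-$ raises $m$ by an amount $\asymp g(y)$, and
$c^+$ lowers it by an amount $\asymp g(y)$. Other actions leave it
unchanged.

Call $x$ \emph{safe} if $x\in(\bar x-\ve,\bar x)$ and $m$ is still positive
after action $c^+$. From any other point of that interval, the belief
enters $K$ in one step with probability bounded away from zero. By L\'evy's
theorem, almost surely on $\Omega$, $x_n$ is safe for all large $n$.

Fix $N$, and let $\nu$ be the first $n\ge N$ at which $x_n$ is not safe.
For $n\ge N$, set $M_n=m(x_{n\wedge\nu})$ if $\nu>N$, and $M_n=1$ otherwise.
This is a strictly positive martingale under $\P_h$. At a safe point
$g(y)\lesssim y$, because the downward step is smaller than $m$. So the two
nonzero relative increments of $M$ are bounded, and have size
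$\asymp g(y)/y$. Since $(\sqrt{1+u}-1)^2\asymp u^2$ on bounded subsets of
$[-1,\infty)$, we obtain, for $N\le n<\nu$ and $y_n=\bar x-x_n$,
\[
\eta_n\asymp\frac{g(y_n)^2}{y_n^2},\qquad\text{and so}\qquad
D(x_n)\asymp\eta_n\frac{M_n^2}{g(y_n)} .
\]
Apply Lemma~\ref{lem:test} with $k=2$ and $\gamma(m)=1/g(y(m))$, where
$y(m)$ is the distance that corresponds to $m$. This distance is increasing
in $m$, and $\mathrm{d}y/\mathrm{d}m\asymp1$. So the integral of the lemma is
finite exactly when \eqref{eq:edge} holds.

If \eqref{eq:edge} holds, then $\sum_nD(x_n)<\infty$ almost surely on
$\Omega\cap\{\nu=\infty\}$. If it fails, then the limit of $g(y)/y$ in
Assumption~\ref{as:reg} must be zero. In that case
$\Omega\cap\{\nu=\infty\}\subseteq\mathcal E$, and the sum is almost surely
infinite there. As $N$ varies, these events cover $\Omega$ up to a null
set. Lemma~\ref{lem:bc} gives the claim.

For $\bar x=c-z_+$, use $y=x-\bar x$ and $m(x)=e^{-\bar x}-e^{-x}$, replace
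$G_\theta(z_-+y)$ by $1-G_\theta(z_+-y)$, and exchange $c^-$ and $c^+$. The
ratio of the two tail probabilities now tends to $e^{z_+}>1$, so their
difference again has absolute value $\asymp g(y)$. The rest of the argument
is unchanged. This proves (iii).

\subsection{Convergence to the Truth}

Now $z_-=-\infty$. Write $y=x-c_1$, and let $A_\infty$ be the set of actions
in use at infinity. Summing over the cutoffs of each type gives
\begin{equation}\label{eq:expand}
\psi_\theta(\cdot\mid x)=\psi^\infty+\sum_cv_c\,G_\theta(c-x),
\end{equation}
where $\psi^\infty$ is a probability vector with support $A_\infty$. An
action $a\notin A_\infty$ is taken only by rational agents with
$x+Z\le c_*$. Therefore
\begin{equation}\label{eq:visible}
\sum_{a\notin A_\infty}\psi_\ell(a\mid x)\le T(y+\Delta),\qquad
\psi_h(a\mid x)\le e^{-y}\psi_\ell(a\mid x)\quad(a\notin A_\infty).
\end{equation}

We claim that for large $y$,
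\begin{equation}\label{eq:Hgen}
H(x)\asymp T(y)^2+T(y+\Delta).
\end{equation}
By \eqref{eq:expand}, each action in $A_\infty$ contributes $O(T(y)^2)$ to
$H$, since its probability is bounded away from zero. By
\eqref{eq:visible}, the other actions contribute at most $T(y+\Delta)$ in
total. This is the upper bound.

For the lower bound, \eqref{eq:expand}, Lemma~\ref{lem:tail} and
Assumption~\ref{as:reg} give
\[
\frac{\psi_\ell(\cdot\mid x)-\psi_h(\cdot\mid x)}{T(y)}\longrightarrow
v_{c_1}+\sum_{c<c_1}e^{-\alpha(c_1-c)}v_c .
\]
If $\alpha=\infty$, the limit is $v_{c_1}\ne0$. Otherwise it is nonzero by
Assumption~\ref{as:gen}. Since $H\ge\frac14\|\psi_\ell-\psi_h\|_2^2$, it
follows that $H(x)\gtrsim T(y)^2$.

Suppose also that $\Delta<\infty$. Let $i$ be the type who has cutoff
$c_*$, and choose $s>0$ so that she takes $a=c_*^-$ throughout
$(c_*-s,c_*)$. By Assumption~\ref{as:reg},
\[
\psi_\ell(a\mid x)\ge\lambda_i\big(T(y+\Delta)-T(y+\Delta+s)\big)
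\gtrsim T(y+\Delta).
\]
By \eqref{eq:visible}, this action alone contributes
$\gtrsim T(y+\Delta)$ to $H$. This proves \eqref{eq:Hgen}.

An agent dissents when her posterior log-odds fall below her own largest
cutoff. Hence $D(x)\asymp G_h(-y)$. Assumption~\ref{as:reg} implies
Assumption~\ref{as:decay}, so Lemma~\ref{lem:tail} and \eqref{eq:Hgen} give
\[
D(x)\asymp H(x)\,e^{-y}R(y),\qquad
R(y)=\frac1{T(y)+T(y+\Delta)/T(y)} .
\]
For large $y$, the function $R$ is within constant factors of a
non-decreasing function. Indeed, if $\Delta=\infty$ then $R=1/T$. If
$\Delta$ and $\alpha$ are both finite, then $R\asymp1$. If $\Delta<\infty$
and $\alpha=\infty$, then both terms in the denominator are eventually
non-increasing, because $\log T$ is eventually concave.

Let $M_n=e^{-(x_n-c_1)}$, so that $\eta_n=H(x_n)$. By \eqref{eq:visible},
an action outside $A_\infty$ sends the public belief to $c_1$ or below. On
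$\{x_n\to\infty\}$ there are thus only finitely many such actions. For the
actions in $A_\infty$, the likelihood ratio tends to $1$. So $\mathcal E$
holds almost surely on $\{x_n\to\infty\}$.

Apply Lemma~\ref{lem:test} with $k=1$, with $\ve$ small, and with $\gamma$ a
non-increasing function such that $\gamma(m)\asymp R(-\log m)$. Almost
surely on $\{x_n\to\infty\}$, the sum $\sum_nD(x_n)$ is finite if and only
if $\int_0^\infty e^{-y}R(y)\dd y<\infty$. This is \eqref{eq:infty}, and
(iv) follows from Lemma~\ref{lem:bc}.\qed

\section{Proof of Theorem~\ref{thm:rules}}

\subsection{Necessity}

We prove the second statement. Together with its mirror image, it shows
that \eqref{eq:rules} is necessary. The argument is a case of the
absolute continuity criteria of \citet{Kak48} and \citet{KLS77}, which we
verify directly.

If $F(q)=O(q)$, there is a $C\ge1$ with $G_\ell(z)\le Ce^z$ for all $z$. For
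every set $S$ of signals and every $z$,
\[
\P_\ell(S)\le G_\ell(z)+\P_\ell(S\cap\{Z>z\})\le Ce^z+e^{-z}\P_h(S).
\]
Minimizing over $z$ gives
\begin{equation}\label{eq:roc}
\P_\ell(S)^2\le4C\,\P_h(S).
\end{equation}

Let $\mathcal G_n=\sigma(\xi,a_1,\dots,a_{n-1})$. Given these variables,
let $d_{n,\theta}$ be the $\P_\theta$-probability of the set of signals at
which rule $n$ selects $\ell$. By \eqref{eq:roc},
$d_{n,\ell}^2\le4Cd_{n,h}$. Let $\Gamma=\{\sum_nd_{n,h}<\infty\}$, which is
an event in $\mathcal G_\infty=\sigma(\bigcup_n\mathcal G_n)$. By L\'evy's
theorem, $\P_h(\Gamma)=\P_h(W<\infty)>0$.

Let $L_n$ be the density of $\P_\ell$ with respect to $\P_h$ on
$\mathcal G_n$, and write $L_{n+1}=L_n(1+\zeta_n)$. Each action has
conditional probability at least $\kappa=\min\{\kappa_\ell,\kappa_h\}$ in
each state. Hence $1+\zeta_n\ge\kappa$, and
\[
\E_h[\zeta_n\mid\mathcal G_n]=0,\qquad
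\zeta_n^2\le\frac{(d_{n,\ell}-d_{n,h})^2}{\kappa^2}
\le\frac{4C}{\kappa^2}\,d_{n,h} .
\]
A square-integrable martingale converges almost surely on the event that
its conditional variances are summable \citep[Theorem 12.13]{Wil91}. So
$\P_h$-almost surely on $\Gamma$, both $\sum_n\zeta_n$ and
$\sum_n\zeta_n^2$ converge, and $L_\infty=\lim_nL_n>0$.

Fatou's lemma gives $\P_\ell(B)\ge\E_h[L_\infty;B]$ for
$B\in\bigcup_n\mathcal G_n$. By the monotone class theorem, this extends to
$\mathcal G_\infty$. Therefore $\P_\ell(\Gamma)>0$.

On $\Gamma$ we have $d_{n,\ell}\to0$. By the strong law for bounded
martingale differences, $\P_\ell$-almost surely on $\Gamma$, only $o(N)$ of
the first $N$ agents follow a rule and choose $\ell$. The number of rule
followers among them is $(\lambda+o(1))N$, which proves the claim.

\subsection{Sufficiency}

We use a sequence of block tests, in the spirit of \citet{Cov69}. By
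\eqref{eq:rules}, we can choose $z_k\le-k$ and $z_k'\ge k$ such that
\[
p_k:=G_\ell(z_k)\ge4^ke^{z_k},\qquad
p_k':=1-G_h(z_k')\ge4^ke^{-z_k'} .
\]
Divide the agents into stages $k=1,2,\dots$. Each stage has a guess
$\hat\theta_k$, computed from the public history, with $\hat\theta_1=h$.

If $\hat\theta_k=h$, the stage consists of
$m_k=\lceil8k/(\lambda p_k)^2\rceil$ agents, whose rule is to choose $\ell$
exactly when $Z\le z_k$. Action $\ell$ then has probability
$\kappa_\ell+\lambda p_k$ in state $\ell$. In state $h$ its probability is
at most $\kappa_\ell+\lambda e^{z_k}p_k\le\kappa_\ell+\lambda p_k/2$. Set
$\hat\theta_{k+1}=\ell$ if the frequency of $\ell$ in the stage exceeds
$\kappa_\ell+3\lambda p_k/4$, and $\hat\theta_{k+1}=h$ otherwise. If
$\hat\theta_k=\ell$, use the mirror image with $z_k'$ and $p_k'$.

By Hoeffding's inequality, when $\hat\theta_k=h$ the next guess is wrong
with conditional probability at most
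$\exp(-2m_k(\lambda p_k/4)^2)\le e^{-k}$. The same bound holds when
$\hat\theta_k=\ell$. So almost surely only finitely many stages have a
wrong guess, and each has finitely many agents.

If $\hat\theta_k=\theta=h$, the expected number of mistakes by rule
followers in stage $k$ is at most
\[
m_ke^{z_k}p_k\le(8k\lambda^{-2}+1)\,e^{z_k}/p_k\le(8k\lambda^{-2}+1)\,4^{-k},
\]
and likewise if $\hat\theta_k=\theta=\ell$. This is summable, so
$W<\infty$ almost surely.\qed

\section{Proofs of Propositions~\ref{prop:count}, \ref{prop:eff}
and~\ref{prop:bounded}}

In the first two proofs we take $M_n=e^{-x_n}$ under $\P_h$, and set
$\Lambda_j=-\log T(j\log2)$. Recall from Appendix~\ref{app:binary} that
$\P_h(\mathcal E)=1$. By \eqref{eq:Hbin}, for $j\ge0$,
\begin{equation}\label{eq:band}
e^{-2\Lambda_{j+1}}\lesssim\eta_n\lesssim e^{-2\Lambda_j}
\qquad\text{whenever }M_n\in B_j .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
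Put $\alpha=\infty$ for Gaussian signals. In both cases
Assumption~\ref{as:decay} holds, \eqref{eq:RV} fails, and
\[
\Lambda_{j+1}/\Lambda_j\to1,\qquad
(j\log2)/\Lambda_j\to1/\alpha,\qquad \log j=o(\Lambda_j).
\]
By Lemma~\ref{lem:clock}, Markov's inequality and the first Borel--Cantelli
lemma, almost surely $j^{-2}\le V_j\le U_j\le j^2$ for all large $j$.

Let $J$ be the largest $j$ such that $M_n\in B_j$ for some $n\le N$. Then
$J\to\infty$ with $N$. On $\mathcal E$, for large $N$, the process passes
through $2^{-(J-1)}[0.6,0.8]$ before it reaches $B_J$. Thus
$\tau^+_{J-1}\le N$. Only finitely many periods are spent above any fixed
positive level. So \eqref{eq:band} gives
\[
J^{-2}e^{2\Lambda_{J-1}}\lesssim N\lesssim
O(1)+\sum_{1\le j\le J}j^2e^{2\Lambda_{j+1}},
\]
where $O(1)$ is a finite random variable. Hence
$\log N=(2+o(1))\Lambda_J$.

Let $S_N=\sum_{n\le N}D(x_n)$. In the same way, \eqref{eq:Dbin} gives
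\[
J^{-2}2^{-J}e^{\Lambda_{J-1}}\lesssim S_N\lesssim
O(1)+\sum_{1\le j\le J}j^22^{-j}e^{\Lambda_{j+1}} .
\]
Since $\alpha\ge1$, it follows that
$\log S_N=(1-1/\alpha+o(1))\Lambda_J$. Finally, $S_N\to\infty$ by the proof
of Theorem~\ref{thm:binary}, so $W_N/S_N\to1$ by L\'evy's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Let $\mu_n=e^{x_n}/(1+e^{x_n})$, and suppose that $x_n\ge0$. Given the
public history, a rational agent $n$ errs with probability at most
$1-\mu_n$, since she could ignore her signal. She errs with probability at
least $(1-\mu_n)\P_\ell(Z>0)$, since she chooses $h$ whenever $Z_n>0$. So
the expected number of mistakes made at nonnegative public beliefs is
within constant factors of
\[
\sum_n\E[1-\mu_n;\,x_n\ge0]=\pi\sum_n\E_h[e^{-x_n};\,x_n\ge0]
\asymp\sum_{j\ge0}2^{-j}\,\E_h[N_j],
\]
where $N_j=\#\{n:M_n\in B_j\}$. By \eqref{eq:band},
$e^{2\Lambda_j}U_j\lesssim N_j\lesssim e^{2\Lambda_{j+1}}U_j$.

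Lemma~\ref{lem:clock}(i) gives $\E_h[U_j]\le9/2$. Since
$\P_h(\tau_j^+<\infty)\to1$, Lemma~\ref{lem:clock}(ii) gives
$\P_h(U_j>1/1000)\ge1/2$ for large $j$. Hence the expectation above is
finite if and only if $\sum_j2^{-j}e^{2\Lambda_j}<\infty$. By monotonicity
of $T$ and \eqref{eq:change}, this is equivalent to
$\int_0^{1/2}F(q)^{-2}\dd q<\infty$. Exchanging the states gives the
corresponding condition for mistakes made at negative public beliefs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
The complement of $K$ is $(-z_+,-z_-)$. We show that the belief never
leaves this interval, using the hazard rate argument of \citet{HH12} and
\citet{SST21}.

Let $x\in(-z_+,-z_-)$, and let $x'$ be the belief after action $h$. By
\eqref{eq:fosd}, and because $\kappa_h>0$,
\[
x<x'<x+\log\frac{1-G_h(-x)}{1-G_\ell(-x)}
=\log\E_\ell\big[e^{x+Z}\mid Z>-x\big]=:\Phi(x).
\]
The survival function $\bar G=1-G_\ell$ is log-concave, because the density
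is. So for each $s>0$,
\[
\P_\ell(x+Z>s\mid Z>-x)=\bar G(s-x)/\bar G(-x)
\]
is non-decreasing in $x$. Hence $\Phi$ is non-decreasing, and
$x'<\Phi(-z_-)=-z_-$. The density of $Z$ under $\P_h$ is also log-concave.
Exchanging the states thus shows that after action $\ell$ the belief lies
in $(-z_+,x)$.

By \eqref{eq:fosd}, $H>0$ on $(-z_+,-z_-)$. Lemma~\ref{lem:limit} then
implies that $x_n$ converges to one of the two endpoints, in either state.
Both endpoints are masked, since $\kappa_\ell,\kappa_h>0$.
\end{proof}

\end{document}
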